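\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Entropic free CLT for unbounded vectors]{The entropic free CLT for unbounded non-commuting random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dimension-free Berry--Esseen bound for the free Fisher information and the free entropy of a sum of free non-commuting random vectors. The summands need only be square integrable and may have different laws. We also prove convergence of the Fisher information without moment conditions, an expansion under a fourth moment condition, and finiteness of the Fisher information for the sum of two free vectors of full Stein dimension.
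\end{abstract}

\maketitle

\section{Introduction}

The free central limit theorem holds for any number of non-commuting coordinates \cite{Sp}, and Voiculescu's free entropy and free Fisher information \cite{V2}, \cite{V5} were designed for this setting. Most of what is known about the entropic form of the theorem concerns a single variable. There free convolution is described by analytic functions, sums of free variables acquire densities, and both functionals are explicit integrals of these densities. A non-commuting vector has no density, and its Fisher information is not controlled by any finite number of its moments. For background we refer to \cite{HP} and \cite{NS}.

In this paper we prove the entropic free CLT in any number of variables under Lindeberg's condition, with a bound of the optimal order. No boundedness or regularity of the summands is assumed. All the results come from one mechanism. Each summand satisfies an integration by parts formula with an error term. Freeness allows us to integrate that error by parts in the other summands, and the successive errors decrease geometrically.

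Section~2 contains the results and their relation to earlier work. Section~3 is devoted to integration by parts along reduced words, and Section~4 extends it to unbounded vectors. The basic inequality is proved in Section~5. In Sections~6 and~7 we derive the Berry--Esseen bounds, and in Section~8 the asymptotic expansion. Section~9 treats summands without moments, Section~10 sums of two or three vectors, and Section~11 Brown measures.

\section{Results}

Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. A \emph{random vector} is a tuple $X=(x_1,\dots,x_d)$ of self-adjoint operators affiliated with $M$. We write
$$
|X|=(x_1^2+\dots+x_d^2)^{1/2},\qquad \ip uX=u_1x_1+\dots+u_dx_d .
$$
Random vectors are free if the von Neumann algebras $W^*(X)$ which they generate are free. We call $X$ \emph{standardized} if $x_j\in L^2(M)$, $\tau(x_j)=0$ and $\tau(x_ix_j)=\delta_{ij}$. By $s=(s_1,\dots,s_d)$ we denote a standard semicircular system, free from all other variables.

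Since $X$ may have no moments, we use resolvents in place of polynomials. For Hermitian matrices $a_0,\dots,a_d$ of the same size and $z\in\C\setminus\R$, let
$$
R(X)=\Big(z-a_0\otimes1-\sum_j a_j\otimes x_j\Big)^{-1}.
$$
A \emph{test function} is a formal non-commutative polynomial in the entries of finitely many such resolvents. The free difference quotient $\partial_j$ is the derivation given by
$\partial_jR_{pq}=\sum_{l,m}(a_j)_{lm}R_{pl}\otimes R_{mq}$.
Elements $\xi_1,\dots,\xi_d\in L^2(W^*(X))$ form the \emph{conjugate system} of $X$ if
\begin{equation}\label{conj}
\tau(\xi_jf(X))=(\tau\otimes\tau)(\partial_jf(X))
\end{equation}
for all $j$ and all test functions $f$. The free Fisher information is $\Phi^*(X)=\sum_j\|\xi_j\|_2^2$, and it is $+\infty$ if there is no conjugate system. For bounded $X$ this is the definition of \cite{V5}; see Section~4. For standardized $X$ the free entropy is given by the usual formula
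$$
\chi^*(X)=\frac d2\log 2\pi e+\frac12\int_0^\infty\Big(\frac d{1+t}-\Phi^*(X+\sqrt t\,s)\Big)\,dt,
$$
and we consider the nonnegative quantities
$$
\Phi(X\|s)=\Phi^*(X)-d,\qquad D(X\|s)=\chi^*(s)-\chi^*(X).
$$

Let $X_1,X_2,\dots$ be free copies of a standardized vector $X$, and put
\begin{equation}\label{Yn}
Y_n=\frac{X_1+\dots+X_n}{\sqrt n}.
\end{equation}
In the classical case the entropic CLT is due to Barron \cite{Ba}, and expansions and Berry--Esseen bounds were found by Bobkov, Chistyakov and G\"otze \cite{BCG1}, \cite{BCG2}. These results require finite entropy. For one free variable no such assumption is needed. Bercovici and Voiculescu \cite{BV1} proved convergence of densities for bounded summands, and Wang \cite{Wa} proved convergence of densities and of the entropy under a second moment condition. Chistyakov and G\"otze \cite{CG2} showed that for $d=1$ and $\tau(X^4)<\infty$ the relative Fisher information and the relative entropy of $Y_n$ are
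\begin{equation}\label{CG}
\frac{\tau(X^3)^2}{n}+o\Big(\frac1n\Big)\qquad\text{and}\qquad \frac{\tau(X^3)^2}{6n}+o\Big(\frac1n\Big).
\end{equation}
For summands with different laws, the Berry--Esseen bound in the Kolmogorov distance was obtained recently by Maejima and Sakuma \cite{MS}.

For bounded vectors with $d\ge2$, the entropy is monotone along the CLT \cite{Sh}, \cite{ST}. The result closest to ours is that of Fathi and Nelson \cite{FN}. They proved that $D(Y_n\|s)=O(n^{-1}\log n)$, with a version for weighted sums, if $X$ is bounded and $\Phi^*(X)<\infty$. (Their further assumption of finite Stein discrepancy always holds, by \cite{CFM}.) Bounds for the Fisher information of a bounded vector with a large semicircular component, in terms of all its free cumulants, appear in \cite{OA} and \cite{Je}.

Now let $X_k=(x_{k1},\dots,x_{kd})$, $k=1,\dots,n$, be free, centered and square integrable, and suppose that $S=X_1+\dots+X_n$ is standardized. Introduce the truncated Lyapunov fraction
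$$
\Lambda=\sum_{k=1}^n\tau\big(\min\{|X_k|^2,|X_k|^4\}\big).
$$
We also need its directional version. With $g_k=\min\{1,|X_k|^2\}$, put
$$
Q(u)=\frac12\sum_{k=1}^n\Big(\tau\big(\ip u{X_k}^2g_k\big)+\tau\big(\ip u{X_k}^2\big)\tau(g_k)\Big),\qquad
\lambda=\max_{u\in\R^d,\,|u|=1}Q(u).
$$
Let $Q_i$ be the value of $Q$ at the $i$-th coordinate vector. Chebyshev's inequality for increasing functions gives $\tau(|X_k|^2)\tau(g_k)\le\tau(|X_k|^2g_k)$, whence
\begin{equation}\label{trQ}
\lambda\le Q_1+\dots+Q_d\le\Lambda .
\end{equation}

\begin{theorem}\label{thBE}
If $\lambda<1/400$, in particular if $\Lambda<1/400$, then $S$ has a conjugate system, and
$$
\Phi(S\|s)\le100\,\Lambda,\qquad D(S\|s)\le50\,\Lambda .
$$
\end{theorem}

The microstates entropy can be finite and smaller than $\chi^*$ (see \cite{OA}, \cite{Je}), so it needs a separate argument. Given $\ve>0$ and a finite set $F$ of test functions, let $\Gamma_N(F,\ve)$ be the set of $d$-tuples $T$ of Hermitian $N\times N$ matrices for which $\tr|T|^2$ and $\tr f(T)$, $f\in F$, are within $\ve$ of $\tau(|X|^2)$ and $\tau(f(X))$. Here $\tr=N^{-1}\Tr$. With the volume defined by the inner product $\Tr(TT')$, put
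$$
\underline\chi(X)=\inf_{F,\ve}\,\liminf_{N\to\infty}\Big(\frac1{N^2}\log\operatorname{vol}\Gamma_N(F,\ve)+\frac d2\log N\Big).
$$

\begin{theorem}\label{thMicro}
Suppose that $\lambda<1/400$ and that each $W^*(X_k)$ is Connes embeddable. Then
$$
0\le\frac d2\log2\pi e-\underline\chi(S)\le50\,\Lambda .
$$
For bounded summands the same holds with the microstate spaces of \cite{V2}, defined by moments and a norm bound.
\end{theorem}

For fixed $d$, Lindeberg's condition
$$
\sum_k\tau\big(|X_k|^2\,1_{(\ve,\infty)}(|X_k|)\big)\to0\quad\text{for every }\ve>0
$$
implies $\Lambda\to0$. For the sums \eqref{Yn} we have $\Lambda=\tau(|X|^2\min\{1,|X|^2/n\})$. This gives the free analogue of Barron's theorem in several variables.

\begin{corollary}\label{corBarron}
For every standardized $X$ we have $\Phi(Y_n\|s)\to0$ and $D(Y_n\|s)\to0$. If $W^*(X)$ is Connes embeddable, then also $\underline\chi(Y_n)\to\frac d2\log2\pi e$. If $\tau(|X|^{2+\delta})<\infty$ with $0<\delta\le2$, all three errors are $O(n^{-\delta/2})$.
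\end{corollary}

The next theorem is the multivariate form of \eqref{CG}, under the same moment condition.

\begin{theorem}\label{thExp}
Let $X$ be standardized, $\tau(|X|^4)<\infty$, and $\kappa^2=\sum_{i,j,l}|\tau(x_ix_jx_l)|^2$. Then
$$
\Phi(Y_n\|s)=\frac{\kappa^2}n+o\Big(\frac1n\Big),\qquad D(Y_n\|s)=\frac{\kappa^2}{6n}+o\Big(\frac1n\Big).
$$
\end{theorem}

Both the hypothesis and the conclusion of Theorem~\ref{thBE} are sharp up to absolute constants. To see this, let $x_1,\dots,x_d$ be a real orthonormal basis of the mean zero functions on $d+1$ equally likely points. Then $|X|^2=d$, so that $\lambda=d/n$ and $\Lambda=d^2/n$ for $n\ge d$. On the other hand $\kappa^2=\sum_{i,j}\|x_ix_j-\delta_{ij}\|_2^2=d^2-d$. For $n\le d$, a sum of $n$ projections of trace $1/(d+1)$ has a kernel. Hence some $\ip u{Y_n}$, $u\neq0$, has an atom, and $\Phi^*(Y_n)=\infty$ by Lemma~\ref{lemBasic} below.

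In one variable, regularity of free convolution powers \cite{BB} and convergence of densities \cite{BHWZ} require no moments at all. The same is true of the Fisher information in several variables.

\begin{theorem}\label{thNoMom}
{\rm(a)} Let $X_1,X_2,\dots$ be free copies of an arbitrary random vector $X$. If no $\ip uX$, $u\in\R^d\setminus\{0\}$, is a scalar, then $\Phi^*(X_1+\dots+X_n)=O(1/n)$ as $n\to\infty$. Otherwise $\Phi^*(X_1+\dots+X_n)=\infty$ for all $n$.

{\rm(b)} Let $X^{(n)}_1,\dots,X^{(n)}_{k_n}$ be free random vectors such that
$\max_k\tau\big(1_{(\ve,\infty)}(|X_k^{(n)}|)\big)\to0$ for every $\ve>0$. Let $S^{(n)}=\sum_kX^{(n)}_k-c^{(n)}$ with $c^{(n)}\in\R^d$. If the law of $\ip u{S^{(n)}}$ converges weakly to the standard semicircle law for every unit vector $u\in\R^d$, then $\Phi^*(S^{(n)})\to d$.
\end{theorem}

In one variable even two summands suffice. Belinschi \cite{Be} proved that the free convolution of two compactly supported measures has a bounded density if $\mu(\{a\})+\nu(\{b\})<1$ for all $a,b$. To state a multivariate counterpart we recall the free Stein kernels of \cite{FN}, \cite{CN}, writing the pairing in the bilinear form
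$$
[u\otimes v,\,a\otimes b]=\tau(va)\,\tau(bu).
$$
Let $X$ be bounded and $L=L^2(W^*(X))$. We say that $h\in L$ and $A=(A_1,\dots,A_d)\in(L\otimes L)^d$ form a \emph{Stein pair} of $X$ if
\begin{equation}\label{stein}
\tau(hf(X))=\sum_j[\partial_jf(X),A_j]\quad\text{for all polynomials }f .
\end{equation}
A \emph{Stein kernel} is a $d\times d$ matrix $A$ each row of which belongs to a Stein pair. Let $\mathbf 1=(\delta_{ij}1\otimes1)$ and $\|A\|^2=\sum_{i,j}\|A_{ij}\|_2^2$. The \emph{free Stein dimension} of Charlesworth and Nelson \cite{CN} is
$$
\sigma(X)=d-\inf\|A-\mathbf 1\|^2,
$$
where $A$ ranges over all Stein kernels. For $d=1$ they showed that $1-\sigma(X)$ is the sum of the squared masses of the atoms. We call $A$ \emph{balanced} if $(\tau\otimes\id)A_{ij}=(\id\otimes\tau)A_{ij}=\delta_{ij}$. Let $\rho(X)\in[0,\infty]$ be the infimum of $\|A-\mathbf 1\|$ over balanced Stein kernels.

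\begin{theorem}\label{thTwo}
Let $X_1,X_2,X_3$ be free, bounded and centered.

{\rm(a)} If $\rho(X_1)$ and $\rho(X_2)$ are finite and $\rho(X_1)\rho(X_2)<1$, then $\Phi^*(X_1+X_2)<\infty$. The constant $1$ cannot be increased.

{\rm(b)} Suppose that $\sigma(X_1)=d$ and that no $\ip u{X_2}$, $u\in\C^d\setminus\{0\}$, lies in the span of $1$ and the products $x_{2j}x_{2l}$. Then $\Phi^*(X_1+X_2)<\infty$. In particular, this holds if $\sigma(X_1)=\sigma(X_2)=d$.

{\rm(c)} If $\sigma(X_k)>d-\frac1{16}$ for $k=1,2,3$, then $\Phi^*(X_1+X_2+X_3)<\infty$.
\end{theorem}

The condition on $X_2$ in (b) holds whenever its covariance matrix is invertible and its third moments vanish. Thus $X_2$ may generate a finite-dimensional algebra. For $d\ge2$, a theorem of Dabrowski \cite{Da} shows that each sum in Theorem~\ref{thTwo} generates a factor without property~$\Gamma$.

Finally, Theorem~\ref{thBE} yields a free circular law. Recall from \cite{HS} that the Brown measure of $Z\in L^2(M)$ is the probability measure $\frac1{2\pi}\Delta_z\,\tau(\log|Z-z|)$.

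\begin{corollary}\label{corBrown}
Let $d=2$, and let $S^{(n)}$ be sums as in Theorem~\ref{thBE} with $\Lambda\to0$. Then the Brown measure of $(S_1^{(n)}+\ii S_2^{(n)})/\sqrt2$ converges weakly to the uniform distribution on the unit disc.
\end{corollary}

\section{Auxiliary results}

Let $X_1,\dots,X_n$ be free random vectors with sum $S$. Put
$$
M_k=W^*(X_k),\qquad H_k=L^2(M_k)\ominus\C1,\qquad H=L^2(M_1\vee\dots\vee M_n).
$$
Elements of $H_k$ are called \emph{letters of index} $k$. A \emph{reduced word} is a product of letters in which neighbouring indices differ; the empty word is $1$. By freeness, the $L^2$-norm of a reduced word is the product of the norms of its letters, so the product makes sense for unbounded letters too. Words with different index sequences are orthogonal. In particular,
\begin{equation}\label{orth}
\tau(cw)=0\quad\text{if $c\in L^2(M_k)$ and the reduced word $w$ has a letter of index $\ne k$.}
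\end{equation}
Fix an orthonormal basis $\mathcal B_k$ of each $H_k$. The reduced words in these letters, called \emph{basis words}, form an orthonormal basis of $H$.

For reduced words $w,w'$, let $J(w,w')$ be the set of indices different from the last index of $w$ and the first index of $w'$. It omits at most two indices. We write $w(a\otimes b)w'=wa\otimes bw'$. For $k\in J(w,w')$ this extends to a map from $L^2(M_k)\otimes L^2(M_k)$ to $H\otimes H$ which multiplies norms by $\|w\|_2\|w'\|_2$.

Let $\varphi$ be a bounded linear functional on $H$, and let $\beta=(\beta_1,\dots,\beta_d)$ consist of bounded linear functionals on $H\otimes H$. Let $h\in H_k$ and $A\in(L^2(M_k)\otimes L^2(M_k))^d$. We say that $(\varphi,\beta)$ \emph{respects} the pair $(h,A)$ if
\begin{equation}\label{resp}
\varphi(whw')=\sum_j\beta_j(wA_jw')
\end{equation}
for all reduced words $w,w'$ with $k\in J(w,w')$. The main example is
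\begin{equation}\label{phif}
\varphi^f(c)=\tau(cf(S)),\qquad \beta_j^f(\zeta)=[\partial_jf(S),\zeta],
\end{equation}
where $f$ is a test function, or a polynomial if $S$ is bounded. Note that $\|\varphi^f\|=\|f(S)\|_2$ and that $\beta^f_j(1\otimes1)$ is the right-hand side of \eqref{conj} for $S$.

For a random vector $X$ and $a,b\in L^2(W^*(X))$ such that all $ax_j$ and $x_jb$ are in $L^2$, define the \emph{elementary pair}
\begin{equation}\label{elem}
h(a,b)=\tau(a)b-\tau(b)a,\qquad A_j(a,b)=a\otimes x_jb-ax_j\otimes b .
\end{equation}
Kernels of this type were used in \cite{CFM}; they come from Voiculescu's liberation derivation \cite{V6}.

\begin{lemma}\label{lemElem}
If $X$ is bounded, every elementary pair is a Stein pair of $X$.
\end{lemma}

\begin{proof}
Write $\partial_jf(X)=\sum u\otimes v$. The sum $\sum_j\sum(ux_j\otimes v-u\otimes x_jv)$ telescopes to $f(X)\otimes1-1\otimes f(X)$. Pairing this identity with $a\otimes b$ gives \eqref{stein}.
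\end{proof}

For $w=w'=1$ the next lemma is a known property of conjugate variables and Stein kernels \cite{V5}, \cite{CN}. What matters for us is that no derivatives of $w$ and $w'$ appear in \eqref{resp}.

\begin{lemma}\label{lemWords}
Let $X_1,\dots,X_n$ be bounded and let $f$ be a polynomial. Then $(\varphi^f,\beta^f)$ respects every Stein pair $(h,A)$ of every $X_k$.
\end{lemma}

\begin{proof}
Taking $f=1$ in \eqref{stein} shows that $h\in H_k$. We work with formal polynomials in the coordinates of $X_1,\dots,X_n$, and use as letters the polynomials in a single $X_l$ whose value is centered. Reduced words in such letters span all polynomials. Put $\ell(g)=\sum_j[\partial_{kj}g,A_j]$, where $\partial_{kj}$ is the difference quotient in $x_{kj}$.

Suppose that $g=g_1cg_2$, where $c$ is a letter of index $k$. The contribution to $\ell(g)$ from differentiating $c$ is a limit of sums of terms
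$$
\tau(vg_2a)\,\tau(bg_1u)=\tau(avg_2)\,\tau(ubg_1),\qquad u,v\in M_k,\quad a,b\in L^2(M_k).
$$
By \eqref{orth}, it vanishes if $g_1$ or $g_2$ is a reduced word having a letter of index $\ne k$.

Consequently, for a reduced word $g$, both $\ell(g)$ and $\tau(hg)$ vanish unless $g$ is a single letter of index $k$. In that case they agree by \eqref{stein}. Hence $\ell(g)=\tau(hg)$ for all polynomials $g$.

Now take $g=w'f(S)w$ with $k\in J(w,w')$. Since $w'$ does not begin and $w$ does not end with the index $k$, differentiating their letters contributes nothing. The terms that remain give \eqref{resp}. Both sides of \eqref{resp} are continuous in each letter, so it holds for all reduced words.
\end{proof}

\section{Passage to unbounded vectors}

For a bounded vector, the resolvents in a test function are norm convergent power series when their spectral parameters are large, and $\partial_j$ acts on these series term by term. Both sides of \eqref{conj} and \eqref{resp} are analytic in each spectral parameter outside a bounded real interval. So these identities pass from polynomials to test functions. Expanding at infinity gives the converse. In particular, our $\Phi^*$ agrees with Voiculescu's for bounded vectors.

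\begin{lemma}\label{lemUnb}
Let $X_1,\dots,X_n$ be arbitrary free random vectors and let $f$ be a test function. Then $(\varphi^f,\beta^f)$ respects every elementary pair of every $X_k$.
\end{lemma}

\begin{proof}
Replace each $x_{kj}$ by $x^r_{kj}=r\arctan(x_{kj}/r)$. The algebras $M_k$ do not change. By Lemmas~\ref{lemElem} and~\ref{lemWords}, the identity \eqref{resp} holds for the new vectors and their sum $S^r$, with the same $a,b,w,w'$.

Let $r\to\infty$. Then $S^r\to S$ in measure. By the resolvent identity, $R(S^r)\to R(S)$ in measure with uniformly bounded norms, hence in $L^2$. Therefore the functionals \eqref{phif} converge in norm. Moreover $x^r_{kj}=\psi_r(x_{kj})x_{kj}$, where $0\le\psi_r\le1$ and $\psi_r\to1$ pointwise. Hence $x^r_{kj}b\to x_{kj}b$ and $ax^r_{kj}\to ax_{kj}$ in $L^2$, and \eqref{resp} passes to the limit.
\end{proof}

The operators $f(X)$ form a $*$-algebra which is dense in $L^2(W^*(X))$. By the Riesz theorem, for $\eta\in L^2(W^*(X))$, a bound
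$$
|(\tau\otimes\tau)(\partial_jf(X))-\tau(\eta f(X))|\le C\|f(X)\|_2\quad\text{for all test functions }f
$$
means that $\xi_j$ exists and $\|\xi_j-\eta\|_2\le C$. We use this without further comment.

\begin{lemma}\label{lemBasic}
Let $X$ have a conjugate system $\xi$. Then $\ip uX$ has no atoms for $u\in\R^d\setminus\{0\}$. If $X$ is standardized, then $\Phi(X\|s)=\sum_j\|\xi_j-x_j\|_2^2$.
\end{lemma}

\begin{proof}
For $|u|=1$ and $R=(z-\ip uX)^{-1}$, \eqref{conj} gives $\tau(R)^2=\tau(\ip u\xi R)=O(1/|\Im z|)$. This excludes atoms. For $\theta>0$ it also gives
\begin{equation}\label{CR}
\tau\big(\xi_j\,x_j(1-\ii\theta x_j)^{-1}\big)=\tau\big((1-\ii\theta x_j)^{-1}\big)^2 .
\end{equation}
If $x_j\in L^2$, letting $\theta\to0$ yields $\tau(\xi_jx_j)=1$, and the second claim follows.
\end{proof}

A change of variable in the definition of $\chi^*$ shows that, for standardized $X$,
\begin{equation}\label{deB}
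D(X\|s)=\int_0^\infty\Phi(X(t)\|s)\,dt,\qquad X(t)=e^{-t}X+\sqrt{1-e^{-2t}}\,s .
\end{equation}

\section{The basic inequality}

For $p,q\ge0$ put
$$
\|\beta\|_{p,q}^2=\sum_{w,w'}|\beta(w\otimes w')|^2,
$$
where $w$ and $w'$ run over the basis words of lengths $p$ and $q$, and $|\cdot|$ is the Euclidean norm of $\C^d$.

\begin{proposition}\label{prBasic}
Let $(\varphi,\beta)$ respect pairs $(h_{ki},(A_{kij})_{j=1}^d)$, where $1\le k\le n$, $1\le i\le d$, $h_{ki}\in H_k$ and $A_{kij}\in L^2(M_k)\otimes L^2(M_k)$. Define $d\times d$ matrices $B_k$ and tensors $E_{kij}$ by
$$
(B_k)_{ij}=(\tau\otimes\tau)(A_{kij}),\qquad E_{kij}=A_{kij}-(B_k)_{ij}\,1\otimes1 .
$$
Suppose that, for all $u\in\C^d$ and all sets $J$ omitting at most two indices,
$$
\sum_k\Big\|\sum_iu_ih_{ki}\Big\|_2^2\le K^2|u|^2,\quad
\sum_{k,j}\Big\|\sum_iu_iE_{kij}\Big\|_2^2\le\ve^2|u|^2,\quad
\Big|\sum_{k\in J}B_ku\Big|\ge\gamma|u| .
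$$
If $\gamma>\sqrt3\,\ve$, then
$$
\|\beta\|_{p,q}\le\frac{K\|\varphi\|}{\gamma-\sqrt3\,\ve}\qquad\text{for all }p,q\ge0 .
$$
\end{proposition}

\begin{proof}
Let $w,w'$ be basis words of lengths $p,q$, and let $J=J(w,w')$. Summing \eqref{resp} over $k\in J$, we obtain, for each $i$,
\begin{equation}\label{step}
\Big(\sum_{k\in J}B_k\,\beta(w\otimes w')\Big)_i=\sum_{k\in J}\varphi(wh_{ki}w')-\sum_{k\in J}\sum_j\beta_j(wE_{kij}w').
\end{equation}
Multiply by $u_i$, where $|u|=1$, and sum over $i$. Expanding the letters in the bases $\mathcal B_k$ and applying the Cauchy--Schwarz inequality, we get
\begin{align}\label{step2}
\gamma|\beta(w\otimes w')|\le{}& K\Big(\sum_{k\in J}\sum_{c\in\mathcal B_k}|\varphi(wcw')|^2\Big)^{1/2}\notag\\
&+\ve\Big(\sum_{k\in J}\sum_{c,c'}|\beta(wc\otimes c'w')|^2\Big)^{1/2}.
\end{align}
In the last sum $c,c'\in\mathcal B_k\cup\{1\}$ and $(c,c')\ne(1,1)$.

Take the $\ell^2$-norm of \eqref{step2} over $w,w'$, keeping $p$ and $q$ fixed. The words $wcw'$ which occur are distinct basis words. The pairs $(wc,c'w')$ are distinct pairs of basis words, of lengths $(p+1,q)$, $(p,q+1)$ or $(p+1,q+1)$. Thus, with $m=\sup_{p,q}\|\beta\|_{p,q}$,
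$$
\gamma\|\beta\|_{p,q}\le K\|\varphi\|+\sqrt3\,\ve\, m .
$$
Since the $\beta_j$ are bounded on $H\otimes H$, $m$ is finite. Taking the supremum over $p,q$ proves the claim.
\end{proof}

If the same pairs are respected by $(\varphi^f,\beta^f)$ for all $f$, the case $p=q=0$ shows that $S$ has a conjugate system, with
\begin{equation}\label{xibound}
\|\xi_j\|_2\le K/(\gamma-\sqrt3\,\ve).
\end{equation}
Classically, a Stein kernel controls the Fisher information after a Gaussian component is added \cite{LNP}. Proposition~\ref{prBasic} requires no semicircular component.

\section{Proof of Theorem~\ref{thBE}}

\begin{proposition}\label{prMain}
Under the assumptions of Theorem~\ref{thBE}, let $(\varphi,\beta)$ respect all elementary pairs of all $X_k$. Then $\|\beta\|_{p,q}\le2\|\varphi\|$ for all $p,q$, and
\begin{equation}\label{main}
|\beta_i(1\otimes1)-\varphi(S_i)|\le10\sqrt{Q_i}\,\|\varphi\|,\qquad i=1,\dots,d .
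\end{equation}
\end{proposition}

\begin{proof}
Fix $k$ and let $e=1_{[0,1]}(|X_k|)$. Then $\|x_{kj}e\|\le1$ and $g_k=|X_k|^2e+(1-e)$. Let $(h_{ki},(A_{kij})_j)$ be the elementary pair with $a=e$ and $b=ex_{ki}e$. For $u\in\R^d$ put $x=\ip u{X_k}$ and $y=exe$, and let
$$
q_k(u)=\tfrac12\big(\tau(x^2g_k)+\tau(x^2)\tau(g_k)\big),\qquad\text{so that}\quad\sum_kq_k=Q .
$$
The combinations $h=\sum_iu_ih_{ki}$ and $A_j=\sum_iu_iA_{kij}$ are
$$
h=\tau(e)y-\tau(y)e,\qquad A_j=e\otimes x_{kj}y-ex_{kj}\otimes y .
$$
Direct computation shows that $B_k$ is real and symmetric, and that
\begin{equation}\label{Bk}
\ip{B_ku}u=\tau(hx)=\tau(e)\tau(y^2)-\tau(y)^2\ge0,\qquad\|h\|_2^2=\tau(e)\ip{B_ku}u .
\end{equation}

We have $\tau(x^2)-\tau(y^2)=\|x-y\|_2^2\le2\tau(x^2(1-e))$. Since $x$ is centered, we also have $\tau(y)^2=\tau(x(1-e))^2\le\tau(x^2)\tau(1-e)$. Therefore
\begin{align}\label{e1}
\|x-h\|_2^2&\le\tau(x^2)-\ip{B_ku}u\notag\\
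&=\tau(x^2)-\tau(y^2)+\tau(1-e)\tau(y^2)+\tau(y)^2\le4q_k(u).
\end{align}
Next, $\sum_j\|x_{kj}y\|_2^2=\tau(y|X_k|^2y)\le\tau(x^2g_k)$ and $\sum_j\|ex_{kj}\|_2^2\le\tau(g_k)$. Hence
\begin{equation}\label{e2}
|B_ku|^2+\sum_j\Big\|\sum_iu_iE_{kij}\Big\|_2^2=\sum_j\|A_j\|_2^2\le4q_k(u).
\end{equation}

Let $B=\sum_kB_k$. Summing \eqref{e1} over $k$ gives $0\le I-B\le4Q$ as quadratic forms. The Gram matrices of the $h_{ki}$ are real, so by \eqref{Bk} we may take $K=1$. By \eqref{e2}, applied to the real and imaginary parts of $u$, we may take $\ve=\sqrt{8\lambda}$. Also $\|B_k\|\le2\sqrt\lambda$, so we may take $\gamma=1-4\lambda-4\sqrt\lambda$. For $\lambda<1/400$ we have $\gamma-\sqrt3\,\ve>1/2$, and Proposition~\ref{prBasic} gives the first assertion.

Now use \eqref{step} with $w=w'=1$. With $h_i=\sum_kh_{ki}$ it reads
$$
\beta_i(1\otimes1)-\varphi(S_i)=\big((I-B)\beta(1\otimes1)\big)_i+\varphi(h_i-S_i)-\sum_{k,j}\beta_j(E_{kij}).
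$$
We have $((I-B)^2)_{ii}\le4\lambda(I-B)_{ii}\le16\lambda Q_i$, so the first term is at most $0.4\sqrt{Q_i}\,\|\varphi\|$ in modulus. By \eqref{e1} and the orthogonality of the spaces $H_k$, the second is at most $2\sqrt{Q_i}\,\|\varphi\|$. By \eqref{e2}, the third is at most
$$
2\sqrt{Q_i}\,\big(\|\beta\|_{1,0}^2+\|\beta\|_{0,1}^2+\|\beta\|_{1,1}^2\big)^{1/2}\le7\sqrt{Q_i}\,\|\varphi\| .
$$
This proves \eqref{main}.
\end{proof}

By Lemma~\ref{lemUnb}, the proposition applies to $(\varphi^f,\beta^f)$ for every test function $f$. Hence $S$ has a conjugate system with $\|\xi_i-S_i\|_2^2\le100\,Q_i$. Lemma~\ref{lemBasic} and \eqref{trQ} give $\Phi(S\|s)\le100\Lambda$.

For the entropy, write $s$ in \eqref{deB} as a normalized sum of $m$ free semicircular systems. Then $S(t)$ is a sum of $n+m$ free vectors, whose parameters are at most $e^{-2t}\lambda+O(1/m)$ and $e^{-2t}\Lambda+O(1/m)$. Letting $m\to\infty$ in the bound just proved, we obtain
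\begin{equation}\label{decay}
\Phi(S(t)\|s)\le100\,e^{-2t}\Lambda .
\end{equation}
Integrating over $t$ completes the proof of Theorem~\ref{thBE}.

\section{Rate of convergence of the microstates free entropy}

Here we prove Theorem~\ref{thMicro}. The left inequality holds because microstates lie in a Euclidean ball. For the right one we estimate the classical entropy of a random matrix model; the link between such entropies and microstates is described in Jekel's appendix to \cite{ST}.

Assume first that the $X_k$ are bounded. Choose tuples $D_k^N$ of Hermitian $N\times N$ matrices, with uniformly bounded norms, whose moments converge to those of $X_k$. Let $U_1,\dots,U_n$ be Haar unitaries and let $G=(G_1,\dots,G_d)$ have the GUE law
$$
\gamma_N(dT)=(N/2\pi)^{dN^2/2}e^{-N^2\tr|T|^2/2}\,dT,
$$
all independent. Fix $t\in(0,1)$ and put
$$
X_k^N=U_kD_k^NU_k^*,\qquad S^N=\sum_kX_k^N+\sqrt t\,G,\qquad\Xi^N=t^{-1/2}\,\E(G\mid S^N).
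$$
The tuples $X_1^N,\dots,X_n^N,G$ are asymptotically free, almost surely and in mean \cite{HP}. For a random matrix $V$ write $\|V\|_2^2=\E\tr V^*V$. The logarithmic gradient of the density of $S^N$ is $-N\Xi^N$. So, by the Gaussian logarithmic Sobolev inequality \cite{Gr}, the relative entropy $\mathcal H_N$ of the law of $S^N$ with respect to $\gamma_N$ satisfies
\begin{equation}\label{LSI}
\mathcal H_N\le\frac{N^2}2\sum_i\|\Xi_i^N-S_i^N\|_2^2 .
\end{equation}

\begin{lemma}\label{lemMatrix}
We have $\limsup_N\|\Xi_i^N-S_i^N\|_2\le10\sqrt{Q_i}+\sqrt t$.
\end{lemma}

\begin{proof}
Let $F_N=(\Xi_i^N-S_i^N)/\|\Xi_i^N-S_i^N\|_2$, with $0/0=0$. This is a function of $S^N$. Take limits along an ultrafilter which realizes the upper limit. For polynomials $c,c'$ in $X_1,\dots,X_n$, evaluated at the matrices $X_k^N$ on the right, put
$$
\varphi(c)=\lim\E\tr(F_Nc),\qquad\beta_j(c\otimes c')=t^{-1/2}\lim\E\tr(F_N\,cG_jc').
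$$
The map $c\otimes c'\mapsto cs_jc'$ is isometric on $H\otimes H$. So by asymptotic freeness these functionals are well defined, with $\|\varphi\|\le1$ and $\|\beta_j\|\le t^{-1/2}$. Moreover
$$
\beta_i(1\otimes1)-\varphi(S_i)=\lim\Big(\|\Xi_i^N-S_i^N\|_2+\sqrt t\,\E\tr(F_NG_i)\Big).
$$
By Proposition~\ref{prMain}, it remains to show that $(\varphi,\beta)$ respects the elementary pairs. By continuity we may assume that $a,b$ and the letters of $w,w'$ are polynomials.

Let $k\in J(w,w')$. For a matrix $T$, let $\mathcal L_T$ be the derivative which moves $x^N_{kj}$ in the direction $Tx^N_{kj}-x^N_{kj}T$ for all $j$. It is defined for skew-Hermitian $T$ and extended by complex linearity. Invariance of the Haar measure gives $\E\,\mathcal L_T(\cdot)=0$. Apply this to $\psi(S^N)\,waT'bw'$, where $\psi$ is a smooth scalar function with compact support and $T'$ is a fixed matrix. In the term where $\psi$ is differentiated, integrate by parts in $G$. This gives
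$$
\E\,\psi(S^N)\Big(\mathcal L_T(waT'bw')-\frac N{\sqrt t}\sum_j\Tr\big(T(G_jx^N_{kj}-x^N_{kj}G_j)\big)\,waT'bw'\Big)=0 .
$$
Take the matrix units $T=\mathsf e_{pq}$, $T'=\mathsf e_{qp}$ and sum over $p,q$. It follows that the matrices
$$
\frac1{\sqrt t}\sum_jwa\,(G_jx^N_{kj}-x^N_{kj}G_j)\,bw'\qquad\text{and}\qquad
V_N=\frac1N\sum_{p,q}\mathcal L_{\mathsf e_{pq}}(wa\,\mathsf e_{qp}\,bw')
$$
have the same conditional expectation given $S^N$. Paired with $F_N$, the first tends to $\sum_j\beta_j(wA_j(a,b)w')$.

To compute $V_N$ we use $N^{-1}\sum_{p,q}\mathsf e_{pq}V\mathsf e_{qp}=\tr V$. Differentiating $a$ and $b$ gives
$$
w(\tr a-a)bw'+wa(b-\tr b)w'=w\big((\tr a)\,b-(\tr b)\,a\big)w' .
$$
Differentiating a letter $c$ of index $k$ in $w=w_1cw_2$ gives
$$
w_1\big(\tr(cw_2a)-c\tr(w_2a)\big)bw' .
$$
Both traces tend to $0$ by \eqref{orth}, since $w_2$ ends with an index other than $k$. The letters of $w'$ are treated in the same way. Thus $\|V_N-w\,h(a,b)\,w'\|_2\to0$, which proves \eqref{resp}.
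\end{proof}

Fix $r>3+\sup_{N,j}\sum_k\|D^N_{kj}\|$, an integer $m\ge2$ and $\ve>0$. Let $\Gamma_N$ be the set of matrix tuples of norm at most $r$ whose moments of order at most $m$ are within $\ve$ of those of $S$. For small $t$ we have $\mathbb P(S^N\in\Gamma_N)\to1$. The data processing inequality gives
$$
\mathcal H_N\ge\mathbb P(S^N\in\Gamma_N)\log\frac1{\gamma_N(\Gamma_N)}-\log2 .
$$
Combining this with \eqref{LSI} and Lemma~\ref{lemMatrix}, and letting $t\to0$, we find that $\liminf N^{-2}\log\gamma_N(\Gamma_N)\ge-50\Lambda$. On $\Gamma_N$ we have $\tr|T|^2\ge d-d\ve$. Hence
$$
\liminf_{N\to\infty}\Big(\frac1{N^2}\log\operatorname{vol}\Gamma_N+\frac d2\log N\Big)\ge\frac d2\log2\pi e-50\Lambda-\frac{d\ve}2 .
$$
The last term can be dropped, since the left side increases with $\ve$. This proves the theorem for the microstates of \cite{V2}. On tuples of norm at most $r$, test functions are uniform limits of polynomials. So each $\Gamma_N(F,\ve)$ contains a set of the above form, and the bound for $\underline\chi(S)$ follows.

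For unbounded summands, truncate as in Lemma~\ref{lemUnb}, center, and apply a common linear map which standardizes the sum. The new summands generate the same algebras and converge to the $X_k$ in $L^2$. Products of two coordinates then converge in $L^1$, and the $g_k$ converge boundedly in measure. Hence $\lambda$ and $\Lambda$ converge. Eventually the set $\Gamma_N(F,\ve/2)$ of the new sum is contained in the set $\Gamma_N(F,\ve)$ of $S$, for all $N$. This completes the proof of Theorem~\ref{thMicro}.

\section{Asymptotic expansion of the free Fisher information and the free entropy}

We now prove Theorem~\ref{thExp}. The summands are $X_k/\sqrt n$, and we write $Y_n=(y_1,\dots,y_d)$. Let $(\varphi,\beta)=(\varphi^f,\beta^f)$ with $\|f(Y_n)\|_2\le1$. All error terms below are uniform in $f$. For large $n$, Proposition~\ref{prMain} gives $\|\beta\|_{p,q}\le2$.

For a centered $b\in L^2(W^*(X))$, let $b_k\in H_k$ be its copies. If $b\in L^4$, Lemma~\ref{lemUnb} with $a=1$ gives, for $k\in J(w,w')$,
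\begin{equation}\label{x1}
\varphi(wb_kw')=\frac1{\sqrt n}\sum_j\beta_j\big(w(1\otimes x_{kj}b_k-x_{kj}\otimes b_k)w'\big).
\end{equation}
Fix lengths $p,q\in\{0,1\}$. On the closed span of the tensors $w\otimes w'$ with these lengths, define
$$
\iota_b(w\otimes w')=\frac1{\sqrt n}\sum_{k\in J(w,w')}wb_kw' .
$$
This linear map has norm at most $\|b\|_2$. We claim that, uniformly in $\zeta$ with $\|\zeta\|_2$ bounded,
\begin{equation}\label{x2}
\varphi(\iota_b\zeta)=\sum_j\tau(x_jb)\,\beta_j(\zeta)+o(1).
\end{equation}
Let first $b\in L^4$. Sum \eqref{x1} over $k$, and split the tensor in parentheses into its mean $\tau(x_jb)$ and a centered part $E_{kj}$. As $n-2\le|J(w,w')|\le n$, the means give the sum in \eqref{x2} up to $O(1/n)$. The tensors $wE_{kj}w'$ are orthogonal for different triples $(w,k,w')$ with basis words $w,w'$. So the centered parts contribute $O(n^{-1/2})$. The general case follows by density, since both main terms in \eqref{x2} are $O(\|b\|_2\|\zeta\|_2)$.

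Fix $i$. Taking $b=x_i$ and $w=w'=1$ in \eqref{x1} and summing over $k$, we get
\begin{equation}\label{x3}
\varphi(y_i)=\beta_i(1\otimes1)+\frac1{\sqrt n}\sum_j\big(\beta_j(\zeta_j)-\beta_j(\zeta_j')\big),
\end{equation}
where
$$
\zeta_j=\frac1{\sqrt n}\sum_k1\otimes(x_{kj}x_{ki}-\delta_{ij}),\qquad\zeta_j'=\frac1{\sqrt n}\sum_kx_{kj}\otimes x_{ki}
$$
have bounded norms.

Put $c=x_jx_i-\delta_{ij}$ and $W_{jl}=n^{-1}\sum_{k\ne k'}x_{kj}x_{k'l}$. By definition,
$$
\iota_{x_j}\zeta_j=\iota_c(y_j\otimes1),\qquad W_{jl}=\iota_{x_l}(y_j\otimes1).
$$
Three applications of \eqref{x2} give
\begin{align*}
\beta_j(\zeta_j)=\varphi\big(\iota_c(y_j\otimes1)\big)+o(1)&=\sum_l\tau(x_lc)\,\beta_l(y_j\otimes1)+o(1)\\
&=\sum_l\tau(x_lx_jx_i)\,\varphi(W_{jl})+o(1).
\end{align*}

For $\zeta_j'$ we use \eqref{x2}, and then apply \eqref{x1} to the first letter of each word:
\begin{align*}
\beta_j(\zeta_j')&=\frac1n\sum_{k\ne k'}\varphi(x_{kj}x_{k'j}x_{ki})+o(1)\\
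&=\frac1{n^{3/2}}\sum_l\beta_l\Big(\sum_{k\ne k'}(1\otimes x_{kl}x_{kj}-x_{kl}\otimes x_{kj})\,x_{k'j}x_{ki}\Big)+o(1).
\end{align*}
The terms of the inner sum are orthogonal, since their second factors end with different pairs of indices. So this sum has norm $O(n)$. It involves only words of length at most three, and therefore $\beta_j(\zeta_j')=o(1)$.

We also have $\|W_{jl}-(y_jy_l-\delta_{jl})\|_2=O(n^{-1/2})$. Substituting in \eqref{x3}, we find that the conjugate system of $Y_n$ satisfies
$$
\Big\|\xi_i-y_i+\frac1{\sqrt n}\sum_{j,l}\tau(x_lx_jx_i)(y_jy_l-\delta_{jl})\Big\|_2=o\Big(\frac1{\sqrt n}\Big).
$$
The $W_{jl}$ are orthogonal and $\|W_{jl}\|_2^2=1-1/n$. By Lemma~\ref{lemBasic}, $n\Phi(Y_n\|s)\to\kappa^2$.

The vector $Y_n(t)$ of \eqref{deB} is distributed as the normalized sum of $n$ free copies of $X(t)$. The third moments of $X(t)$ are those of $X$ multiplied by $e^{-3t}$. Hence $n\Phi(Y_n(t)\|s)\to e^{-6t}\kappa^2$ for each $t$. By \eqref{decay}, for large $n$ these functions are dominated by $100e^{-2t}\tau(|X|^4)$. Integrating, we obtain $nD(Y_n\|s)\to\kappa^2/6$. Theorem~\ref{thExp} is proved.

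\section{Proof of Theorem~\ref{thNoMom}}

(a) Let $e=1_{[0,r]}(|X|)$. For each summand, use the copies of the elementary pairs with $a=e$, $b=ex_ie$. The formulas \eqref{Bk} do not use centering. They show that $B_1\ge0$ and that its real kernel is $\{u:e\ip uXe\in\R e\}$. These kernels decrease as $r$ grows, and their intersection consists of those $u$ for which $\ip uX$ is a scalar.

If this intersection is $\{0\}$, fix $r$ for which $B_1$ is invertible. Then $K$ and $\ve$ are $O(\sqrt n)$, while $\gamma$ is a positive multiple of $n-2$. So \eqref{xibound} gives $\|\xi_j\|_2=O(n^{-1/2})$. In the opposite case the Fisher information is infinite by Lemma~\ref{lemBasic}.

(b) Chistyakov and G\"otze \cite{CG1} proved that the shifted free convolutions of an infinitesimal array converge to the standard semicircle law if and only if the corresponding classical convolutions converge to the standard normal law. We combine this with the classical criterion for normal convergence \cite{GK}. Dropping the index $n$, we get, for every unit vector $u$ and every $\ve>0$,
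\begin{equation}\label{GK}
\sum_k\tau\big(1_{(\ve,\infty)}(|\ip u{X_k}|)\big)\to0,\qquad\sum_k\operatorname{Var}(v_k)\to1,
\end{equation}
where $v_k=\ip u{X_k}\,1_{[-1,1]}(\ip u{X_k})$.

Let $\ve_n\to0$ so slowly that the projections $e_k=\bigwedge_j1_{[-\ve_n,\ve_n]}(x_{kj})$ satisfy $\sum_k\tau(1-e_k)\to0$. Then $\|x_{kj}e_k\|\le\ve_n$. Put
$$
m_{ki}=\tau(x_{ki}e_k)/\tau(e_k),\qquad y_{ki}=e_k(x_{ki}-m_{ki})e_k,\qquad z_k=\sum_iu_i(y_{ki}+m_{ki}).
$$
For large $n$ we have $\|v_k-z_k\|\le2$. The support of $v_k-z_k$ has trace at most $2\tau(1-e_k)+\tau(1_{(1,\infty)}(|\ip u{X_k}|))$. Hence $\sum_k\|v_k-z_k\|_2^2\to0$, and \eqref{GK} gives $\sum_k\operatorname{Var}(z_k)\to1$. Since the $y_{ki}$ are centered and $u$ is arbitrary,
$$
\sum_k\tau(y_{ki}y_{kj})\to\delta_{ij}.
$$

Use the elementary pairs with $a=e_k$, $b=y_{ki}$. For these,
$$
h_{ki}=\tau(e_k)y_{ki},\qquad(B_k)_{ij}=\tau(e_k)\tau(y_{ki}y_{kj}),\qquad\|A_{kij}\|_2\le2\ve_n\|y_{ki}\|_2,
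$$
and $\|B_k\|\le4d\ve_n^2$. So in Proposition~\ref{prBasic} we may let $K\to1$, $\gamma\to1$ and $\ve\to0$. A shift does not change the conjugate system, and \eqref{xibound} gives $\limsup\|\xi_j\|_2\le1$.

Conversely, \eqref{CR} and weak convergence give
$$
\liminf\|\xi_j\|_2\ge\frac{|\tau((1-\ii\theta s_j)^{-1})|^2}{\|s_j(1-\ii\theta s_j)^{-1}\|_2},
$$
and the right side tends to $1$ as $\theta\to0$. Thus $\Phi^*(S^{(n)})\to d$.

\section{Sums of two and three free vectors}

\begin{lemma}\label{lemBal}
Let $X$ be bounded and centered, and let $V$ be the span of $1$ and the products $x_jx_l$.

{\rm(i)} If no $\ip uX$, $u\in\C^d\setminus\{0\}$, lies in $V$, then $\rho(X)<\infty$.

{\rm(ii)} If $\sigma(X)=d$, then the elements $1$, $x_j$, $x_jx_l$ are linearly independent and $\rho(X)=0$.
\end{lemma}

\begin{proof}
Call $(\tau\otimes\id)A_j$ and $(\id\otimes\tau)A_j$ the first and second marginals of a row $A$. Suppose that the covariance matrix is invertible, and choose centered $z_l$ with $\tau(z_lx_j)=\delta_{lj}$. Let $y,v_1,\dots,v_d\in L^2(W^*(X))$ be centered, with $\tau(v_lx_j)=0$ for all $l,j$. By \eqref{elem}, the row
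\begin{equation}\label{row}
A(1,y)+\sum_lA(z_l,v_l)\quad\text{has the marginals}\quad x_jy-v_j\quad\text{and}\quad\tau(x_jy).
\end{equation}
It belongs to a Stein pair by Lemma~\ref{lemElem}.

(i) The covariance matrix is invertible. For each $i$ there is $y$ with $\tau(yv)=0$ for $v\in V$ and $\tau(yx_j)=\delta_{ij}$. Take $v_l=x_ly-\delta_{il}$. Both marginals in \eqref{row} are then $\delta_{ij}$, so these rows form a balanced Stein kernel.

(ii) There are Stein kernels tending to $\mathbf 1$. By \eqref{stein}, $f(X)=0$ therefore implies $(\tau\otimes\tau)(\partial_if(X))=0$. Suppose that
$$
P=c_0+\sum_jc_jx_j+\sum_{j,l}c_{jl}x_jx_l=0 .
$$
Taking $f=P$ gives $c_i=0$ for $i\ge1$. In particular there is no affine relation, and the covariance matrix is invertible. Taking $f=x_mP$ gives $\sum_j\tau(x_mx_j)c_{ji}=0$ for all $m,i$. Hence all coefficients vanish.

Let $b=(b_1,\dots,b_d)$ consist of centered elements of $L^2(W^*(X))$, and let $C$ denote constants depending only on $X$. By the linear independence there is $y$ with
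$$
\tau(y)=\tau(yx_j)=0,\qquad\tau(yx_jx_l)=\tau(b_lx_j),\qquad\|y\|_2\le C\|b\|_2 .
$$
With $v_l=x_ly-b_l$, the row \eqref{row} has marginals $b_j$ and $0$, and norm at most $C\|b\|_2$. The antilinear isometry $c\otimes c'\mapsto c'^*\otimes c^*$ maps $A(c,c')$ to $-A(c'^*,c^*)$, and it exchanges the two marginals up to adjoints. So the marginals $0$ and $b_j$ can be realized with the same bound.

Now let $A$ be a Stein kernel with $\|A-\mathbf 1\|\le\delta\le1/2$. Multiply it on the left by the inverse of the scalar matrix $(\tau\otimes\tau)A$. Then subtract rows of the kind just constructed to remove the centered parts of both marginals. The result is a balanced Stein kernel within $C\delta$ of $\mathbf 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thTwo}]
(a) Choose balanced Stein kernels $\mathbf 1+E_k$ of $X_k$ with $\ve_k=\|E_k\|$ and $\ve_1\ve_2<1$. The entries of $E_k$ lie in $H_k\otimes H_k$. Let $(\varphi,\beta)=(\varphi^f,\beta^f)$ for a polynomial $f$. Let $m_p$ be the $\ell^2$-norm of the vectors $\beta(w\otimes w')$, where $w$ runs over the basis words of length $p$ with indices $1,2,1,\dots$, and $w'$ over those with the reversed index sequence.

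For such words apply \eqref{resp}, with $k=1$ if $p$ is even and $k=2$ if $p$ is odd. As in \eqref{step2}, but now with $c,c'\in\mathcal B_k$ only, we get
$$
m_p\le K\|\varphi\|+\ve_km_{p+1},
$$
where $K$ does not depend on $f$ or $p$. The sequence $m_p$ is bounded, so
$$
m_0\le\frac{K(1+\ve_1)}{1-\ve_1\ve_2}\,\|f(X_1+X_2)\|_2 .
$$
Hence $\Phi^*(X_1+X_2)<\infty$.

For the sharpness let $d=1$ and $\mu=\alpha\delta_0+(1-\alpha)\nu$, where $0<\alpha<1$ and $\nu$ is a semicircle law supported away from $0$. Let $\phi(0)=1$ and $\phi=-\alpha/(1-\alpha)$ elsewhere. The function $1-\phi(x)\phi(y)$ vanishes at $(0,0)$ and is constant on each of the other three blocks of the support of $\mu\otimes\mu$. Since $\nu$ has finite Fisher information, this function is a Stein kernel, and it is balanced. Thus $\rho\le\|\phi\|_2^2=\alpha/(1-\alpha)$, and centering does not change $\rho$. This bound tends to $1$ as $\alpha\downarrow1/2$, whereas $\mu\boxplus\mu$ has an atom for every $\alpha>1/2$ (see \cite{BV2}).

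(b) This follows from (a) and Lemma~\ref{lemBal}.

(c) Choose Stein kernels with $\|A_k-\mathbf 1\|<1/4$. Then Proposition~\ref{prBasic} applies with $\gamma=3/4$ and $\ve<\sqrt3/4$, and \eqref{xibound} gives the claim.
\end{proof}

\section{Convergence of Brown measures}

It remains to prove Corollary~\ref{corBrown}. We use the standard hermitization. Drop the index $n$, fix $z\in\C$ and $\eta>0$, and put $Z=(S_1+\ii S_2)/\sqrt2$. Write
$$
\begin{pmatrix}0&Z-z\\(Z-z)^*&0\end{pmatrix}=a_0\otimes1+a_1\otimes S_1+a_2\otimes S_2 .
$$
Let $R$ be the resolvent of this operator at $\ii\eta$, and let $G=(\id\otimes\tau)R$. Then
$$
G_{11}=G_{22}=-\ii g,\qquad\text{where}\quad g=\eta\,\tau\big((|Z-z|^2+\eta^2)^{-1}\big).
$$
By \eqref{conj}, $(\id\otimes\tau)(\xi_jR)=Ga_jG$. Since $\|\xi_j-S_j\|_2\to0$ by Theorem~\ref{thBE},
$$
\Big(\ii\eta-a_0-\sum_ja_jGa_j\Big)G=I+o(1).
$$
Every limit point of $G$ solves the exact equation and has $\Im G\le0$, hence $\Im G<0$. Such a solution is unique \cite{HRS}, so it is the one corresponding to $S=s$. As $\eta$ is arbitrary, the law of $|Z-z|$ converges weakly to that of $|c-z|$, where $c=(s_1+\ii s_2)/\sqrt2$.

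Since $(a_1-\ii a_2)/\sqrt2$ is the matrix unit $\mathsf e_{12}$, we also have
$$
G_{11}G_{22}=\tau\big((\xi_1-\ii\xi_2)R_{12}\big)/\sqrt2 .
$$
Together with $\|R_{12}\|_2^2\le g/\eta$, this gives $g^3\le\Phi^*(S)/\eta$. Therefore
$$
\tau\big(1_{[0,\eta]}(|Z-z|)\big)\le2\eta g\le2\,\Phi^*(S)^{1/3}\eta^{2/3}.
$$
This bound and $\|Z\|_2=1$ make the logarithm uniformly integrable, for large $n$ and for $z$ in compact sets. So $\tau(\log|Z-z|)\to\tau(\log|c-z|)$ pointwise and locally boundedly. Taking Laplacians, we see that the Brown measure of $Z$ converges to that of $c$, which is the uniform distribution on the unit disc \cite{HL}.

\end{document}
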